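\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mO}{\mathbb{O}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}

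\begin{document}
\title{On the complete reducibility of branching laws for symmetric pairs of Lie algebras and superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mk$ be the fixed point subalgebra of a finite order automorphism of a complex semisimple Lie algebra $\mg$, or of a classical such automorphism of $\gl(m|n)$ or $\osp(m|2n)$. The restriction to $\mk$ of an arbitrary simple $\mg$-module is studied, assuming only that it is discretely decomposable with finite multiplicities. It is proved to be completely reducible if and only if the quadratic Casimir operator of $\mk$ is diagonalizable. No highest weight, unitarity or integrality is required. The criterion applies to admissible restrictions of Harish-Chandra modules to symmetric subgroups, to the restriction of any simple supermodule to the even subalgebra, and to the tensor product of any simple module with a finite dimensional one. It is derived from a semisimplicity theorem for bimodules, which is proved with the cyclotomic Knizhnik--Zamolodchikov connection.
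\end{abstract}

\section{Introduction}

Decomposing the restriction of an irreducible representation to a subalgebra is a basic problem of representation theory and of its applications in physics. Tensor products form the case of the diagonal subalgebra. Without an invariant inner product the restriction need not be a direct sum of irreducible representations. In \cite{Co} this was investigated for tensor products of the spinor modules of $\osp(m|2n)$ with finite dimensional modules, with a view to invariant differential operators in superspace. That paper gives a criterion in terms of primitive vectors. It uses the quadratic Casimir operator as a sufficient test: if the eigenvalues separate the primitive vectors, the product is completely reducible. A criterion in terms of contravariant forms, again for highest weight modules, is given in \cite{Mu}.

In this paper we show that the Casimir operator settles the question, and that neither highest weights nor tensor products are essential. Let $\mk=\mg^\sigma$ be the fixed point subalgebra of an automorphism of finite order. Here $\mg$ is any complex semisimple Lie algebra, or $(\mg,\mk)$ is one of the pairs of general linear and orthosymplectic superalgebras in Definition \ref{pairs}. The main result, Theorem \ref{main}, is the following.
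\begin{quote}
\emph{Let $L$ be a simple $\mg$-module which contains a simple $\mk$-submodule and contains each simple $\mk$-module with finite multiplicity. Then $L$ is completely reducible over $\mk$ if and only if the quadratic Casimir operator of $\mk$ is diagonalizable on $L$.}
\end{quote}
So although there are many non-split extensions on which the whole centre of $\cU(\mk)$ acts by scalars, they never account for the failure of complete reducibility on their own.

One motivation comes from real reductive groups. Discretely decomposable restrictions of Harish-Chandra modules to symmetric subgroups, and of generalized Verma modules to symmetric subalgebras, were studied by Kobayashi \cite{Ko1,Ko2}. For unitary modules such a restriction is completely reducible. To our knowledge no general criterion was available for non-unitary ones.

A second motivation comes from simple modules which lie in no standard category. The tensor product of such a module with a finite dimensional one can have infinite length \cite{St}. Its socle was studied in \cite{CCM,MMM}, in connection with the restriction of simple supermodules to the even subalgebra. Our criterion covers all these tensor products and restrictions.

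The proof replaces $L$ by a simple $(\mg,\mk)$-bimodule $B$ of linear maps from a simple $\mk$-module to $L$. Bimodules of this kind were used for branching problems in \cite{Ki}. The multiplicity spaces of $B$ are finite dimensional. They carry the cyclotomic Knizhnik--Zamolodchikov (KZ) connection of \cite{En}, and the Casimir operator of $\mk$ is one of its residues. Invariant theory shows that, after enough auxiliary points are added, the residues detect all sub-bimodules. Kashiwara's conjecture on nearby cycles, now a theorem, then implies that the monodromy filtration of the Casimir operator on $B$ has completely reducible layers (Theorem \ref{purity}). We return from $B$ to $L$ with Losev's results on Harish-Chandra bimodules \cite{Lo}.

The idea of obtaining semisimple layers from a monodromy filtration goes back to Gabber and to \cite{BB}. For a finite dimensional module tensored with a highest weight module of a semisimple Lie algebra, our results are closely related to the relative hard Lefschetz theorem, see \cite{EW}. Weight filtrations of KZ local systems are compared with tensor products for quantum groups in \cite{BF}.

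The paper is organized as follows. Section \ref{secpairs} introduces the pairs $(\mg,\mk)$. Section \ref{secarr} deduces the linear algebra we need from Kashiwara's conjecture. Section \ref{secKZ} studies the KZ operators and Section \ref{secpur} proves the theorem on bimodules. Section \ref{secsimple} treats quotients of tensor products of arbitrary simple modules with finite dimensional ones. The criterion is proved in Section \ref{seccrit} and applied in Section \ref{secappl}. Section \ref{concl} lists the questions that remain.

\section{Pairs of Lie algebras and superalgebras}
\label{secpairs}

Vector spaces are complex and $\mZ_2$-graded, submodules and ideals are graded, and the sign rule is understood. A space is orthosymplectic if it has an even non-degenerate supersymmetric form.

\begin{definition}
\label{pairs}
A cyclic pair $(\mg,\mk)$ consists of $\mg$ and $\mk=\mg^\sigma$ as in one of the following cases. Each comes with an orthosymplectic $\mg$-module $E$ and a finite group $\Gamma$ of even isometries of $E$.
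\begin{itemize}
\item[(a)] $\mg$ is a semisimple Lie algebra and $\sigma$ is any automorphism of finite order. The module $E$ is the outer tensor product of the adjoint representations of the simple ideals. The group $\Gamma$ is generated by the map $s$ on $E$ induced by $\sigma$.
\item[(b)] $\mg=\osp(E)$, and $\sigma$ is conjugation by an even isometry $s$ of finite order, which generates $\Gamma$.
\item[(c)] $\mg=\gl(V)$ and $E=V\oplus V^\ast$. The automorphism $\sigma$ is conjugation by an even isometry $s$ of finite order which preserves or interchanges $V$ and $V^\ast$. The group $\Gamma$ is generated by $s$ and $c=(\sqrt{-1}\,\id_V,-\sqrt{-1}\,\id_{V^\ast})$.
\item[(d)] $\mg$ and $E$ are sums of $r$ copies of an algebra and its module from (b) or (c), and $\sigma$ is the cyclic shift. The group $\Gamma$ is generated by the shift $s$ and by the map which is $-1$, respectively $c$, on the first copy and the identity on the others.
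\end{itemize}
\end{definition}

Examples are $\osp(m|2n)\supset\osp(m'|2n')\oplus\osp(m-m'|2n-2n')$, $\osp(2d|2n)\supset\gl(d|n)$ and $\gl(m|2n)\supset\osp(m|2n)$. The even subalgebras and the diagonal subalgebras of $\gl$ and $\osp$ are also included.

We equip $\mg$ with the Killing form in case (a) and with the supertrace form of $E$ otherwise. The form is non-degenerate on $\mg$ and on $\mk$. Let $\Omega=\Omega^{\mg}\in\mg\otimes\mg$ and $\Omega^{\mk}\in\mk\otimes\mk$ be the inverse tensors. The Casimir operator $C\in\cU(\mk)$ is the image of $\Omega^\mk$ under multiplication. With $\ell$ the order of $\sigma$ and $\Omega^j=(1\otimes\sigma^j)\Omega$, we have
\begin{equation}
\label{casimir}
\sum_{j\in\mZ/\ell}\Omega^j=\ell\,\Omega^\mk\qquad\mbox{and}\qquad\Delta(C)=C\otimes1+1\otimes C+2\Omega^\mk .
\end{equation}

In case (a), let $K$ be the stabilizer in $O(E)$ of $\Omega\in\End(E\otimes E)$ and of $s$. In the other cases let $K$ be the centralizer of $\Gamma$ in the supergroup $OSp(E)$. We write $K^\circ$ for the identity component. The form on $E$ gives maps $\ev:E\otimes E\to\mC$ and $\coev:\mC\to E\otimes E$, and we put $e=\coev\circ\ev$.

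\begin{lemma}
\label{FFT}
\begin{itemize}
\item[(i)] $K$ has Lie superalgebra $\mk$ and reductive even part. It acts on $\mg$, fixing $\Omega$ and commuting with $\sigma$. The group $\Gamma$ commutes with $K$ and acts on $\mg$ by powers of $\sigma$.
\item[(ii)] The operator $e$ lies in the algebra generated by $\Omega$, the flip and $\Gamma\times\Gamma$.
\item[(iii)] All $K$-morphisms between tensor powers of $E$ are obtained from the flip, $\ev$, $\coev$, $\Omega$ and $\Gamma$ by tensor products, compositions and linear combinations.
\end{itemize}
\end{lemma}
\begin{proof}
Consider case (a). The partial contractions of $\Omega$ span $\mg\subset\End(E)$, so $K$ normalizes $\mg$. All derivations of $\mg$ are inner and $E$ is simple, so the normalizer of $\mg$ in $\mathfrak{so}(E)$ is $\mg$. This gives (i). The Casimir operator of $\mg$ is diagonalizable on $E\otimes E$ and its kernel is the trivial summand. Hence $e$ is a polynomial in $\Omega$, which is (ii).

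For (iii), compare \cite{Sch}, choose a $\sigma$-stable compact form of $\mg$. It makes $E$ the complexification of a Euclidean space, and $v=(\Omega,s)$ a real vector of the $O(E)$-module $Y=\End(E\otimes E)\oplus\End(E)$. A real vector has minimal length in its complex orbit, so the orbit of $v$ is closed \cite{KN}. A $K$-invariant tensor defines an equivariant map on this orbit. By reductivity this map extends to an equivariant polynomial map on $Y$. By the first fundamental theorem for $O(E)$, such a map is a linear combination of contractions. Evaluation at $v$ gives (iii).

In the other cases write $E=\bigoplus_\rho\rho\otimes M_\rho$, with $\rho$ the irreducible representations of $\Gamma$. Then $K$ is a product of general linear and orthosymplectic supergroups with natural modules $M_\rho$, and (i) follows. By the first fundamental theorems \cite{Se,BR,LZ,DLZ}, the invariant tensors are spanned by products of invariant $2$-tensors. These correspond to $\End_K(E)$, which is the image of $\mC\Gamma$. This proves (iii).

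For (ii), let $\tau$ be the flip. In case (b), $\Omega$ is a non-zero multiple of $\tau-e$. In case (c) the projections onto $V$ and $V^\ast$ lie in the image of $\mC\Gamma$. The restriction of $\Omega$ to $V\otimes V^\ast$ is a non-zero multiple of the contraction $e'$ on that space, and $e=(1+\tau)e'(1+\tau)$. In case (d) we obtain in this way the contraction $e''$ on the first copy, and $e=\sum_{i,j}(s^i\otimes s^i)e''(s^j\otimes s^j)$.
\end{proof}

\begin{definition}
\label{adm}
A simple $\mg$-module $L$ is $\mk$-admissible if it has a simple $\mk$-submodule and $\Hom_\mk(Y,L)$ is finite dimensional for every simple $\mk$-module $Y$.
\end{definition}

\section{Monodromy filtrations for hyperplane arrangements}
\label{secarr}

Let $t$ be a locally finite operator on a space $Z$, with nilpotent part $N$. The monodromy filtration of $t$ is
\[
W_jZ=\sum_{b\ge\max(0,-j)}\ker N^{j+b+1}\cap\operatorname{im}N^b,\qquad\mbox{and}\qquad\gr Z=\bigoplus_jW_jZ/W_{j-1}Z .
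\]
On a Jordan block of size $d+1$ it jumps at $-d,-d+2,\dots,d$. It is preserved by all operators commuting with $t$, and it is compatible with exact functors. If $t$ is diagonalizable then $\gr Z=Z$.

The next result was conjectured by Kashiwara. It is statement 3 in \cite[1.2]{Dr}, where it is deduced from de Jong's conjecture, proved in \cite{BK,Ga}. It also follows from \cite{Mo}.

\begin{theorem}
\label{Kash}
Let $\mathcal F$ be a semisimple perverse sheaf on a complex algebraic variety and let $x$ be a regular function. Then the associated graded of the nearby cycles $\Psi_x\mathcal F$, for the monodromy filtration, is semisimple.
\end{theorem}

Consider finitely many hyperplanes $H=\ker l_H$ in $\mC^m$ and operators $t_H$ on a finite dimensional space $V$. We call $(t_H)$ a flat family if, for every subspace $Y$ of codimension two, $\sum_{H\supset Y}t_H$ commutes with each $t_H$ with $H\supset Y$. This is equivalent to flatness of the connection
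\[
\nabla_\varepsilon=d-\varepsilon\sum_Ht_H\,d\log l_H,\qquad\varepsilon\ne0,
\]
on the complement of the hyperplanes \cite{Koh}.

\begin{lemma}
\label{small}
For small $\varepsilon\neq0$, the flat subbundles of $\nabla_\varepsilon$ are the constant subbundles whose fibre is stable under all $t_H$.
\end{lemma}
\begin{proof}
Fix a Hermitian norm on $V$ and assume $2|\varepsilon|\dim V\sum_H\|t_H\|<1$. Restrict a flat subbundle to an affine line meeting the complement. Flat sections have moderate growth, so it extends to a subbundle of the trivial bundle on $\mathbb P^1$, preserved by the logarithmic connection. Up to sign, its degree is the sum of the traces of the residues on its fibres. This has absolute value less than $1$, so the degree is zero. A subbundle of degree zero of a trivial bundle on $\mathbb P^1$ is constant.

Any two points lie on a line, so the original subbundle is constant. The forms $d\log l_H$ are linearly independent, so its fibre is stable under each $t_H$. The converse is clear.
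\end{proof}

Fix one hyperplane $H_0$. For each hyperplane $H'$ of $H_0$ of the form $H\cap H_0$, put
\begin{equation}
\label{restricted}
t_{H'}=\sum_{H\ne H_0,\ H\supset H'}t_H .
\end{equation}
By flatness these operators commute with $t_{H_0}$.

\begin{theorem}
\label{arr}
Suppose $V$ is completely reducible under a flat family $(t_H)$. Then $\gr V$, formed with respect to $t_{H_0}$, is completely reducible under the operators $t_{H'}$.
\end{theorem}
\begin{proof}
Choose linear coordinates $(x,y)$ with $x=l_{H_0}$. Let $Y$ be the complement of the hyperplanes other than $H_0$, and put $D=Y\cap H_0$. Take $\varepsilon\neq0$ small, so that in particular no two eigenvalues of $\varepsilon t_{H_0}$ differ by a non-zero integer. By Lemma \ref{small} the local system of $\nabla_\varepsilon$ is semisimple. So is its intermediate extension $\mathcal F$ to $Y$.

Near a point of $D$ the connection form is $\varepsilon(A\,dx/x+B)$, where $A$ and $B$ are holomorphic and $B$ involves only $dy$. We have $A(0,y)=t_{H_0}$ and $B(0,y)=\sum t_{H'}\,d\log l_{H'}$. By non-resonance there is a unique holomorphic gauge transformation, equal to the identity on $D$, which replaces $A$ by $t_{H_0}$. Flatness then gives $x\partial_xB=\varepsilon[t_{H_0},B]$. Hence the new $B$ is independent of $x$ and equals $B(0,y)$.

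By uniqueness the gauge transformations glue along $D$. So $\Psi_x\mathcal F$ is, up to shift, the local system on $D$ of the flat family $(t_{H'})$, with monodromy $\exp(2\pi i\varepsilon t_{H_0})$. Its associated graded is the local system of the induced family on $\gr V$. This is semisimple by Theorem \ref{Kash}, and Lemma \ref{small} finishes the proof.
\end{proof}

\section{Equivariant modules and the KZ operators}
\label{secKZ}

In this section $\ma$ denotes either $\mg$ or $\mk$.

\begin{definition}
Let $K'$ be $K$ or $K^\circ$. A $K'$-equivariant $\ma$-module is a rational $K'$-module $Z$ with an $\ma$-action for which $\ma\otimes Z\to Z$ is $K'$-equivariant. It is admissible if the even part of $K^\circ$ acts with finite multiplicities.
\end{definition}

The two actions of $\mk$ on $Z$ need not agree. Their difference is a right action which commutes with $\ma$. Thus $K^\circ$-equivariant $\ma$-modules are the $(\cU(\ma),\cU(\mk))$-bimodules whose adjoint $\mk$-action integrates to $K^\circ$. The operator $C$ always acts on the left. It commutes with $K'$, so it is locally finite on an admissible $Z$, and $\gr Z$ is an equivariant $\mk$-module.

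We use the following standard fact, see \cite[Section 5]{BG} and \cite[Kapitel 6]{Ja}.
\begin{itemize}
\item[(F)] An admissible bimodule over a reductive Lie algebra has finite length if the centre of the enveloping algebra has, on each side, only finitely many generalized eigenvalues.
\end{itemize}
In particular a finitely generated admissible equivariant $\mk$-module has finite length.

The parity operator of $E$ is an element of $K$. It acts on a simple $K$-equivariant module as plus or minus the parity operator of that module. Up to a parity shift we may assume that the sign is plus, and we only consider $K$-modules of this kind.

Since the even part of $K$ is reductive, there are enough finite dimensional projective $K$-modules, and these are also injective. As $E$ is faithful and self-dual, each finite dimensional $K$-module is a subquotient of a sum of positive tensor powers of $E$. Hence each indecomposable projective is a summand of such a power.

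For a finite dimensional projective $K$-module $P$ and a $K$-equivariant $\ma$-module $Z$, put
\[
Z_P=(Z\otimes P)^K,\qquad\cE_P(\ma)=(\cU(\ma)\otimes\End P)^K .
\]

\begin{lemma}
\label{morita}
The functor $Z\mapsto Z_P$ is exact. If $Z$ is simple, $Z_P$ is a simple $\cE_P(\ma)$-module or zero. If $Z$ has finite length, no composition factor is killed by the functor, and $Z_P$ is completely reducible, then $Z$ is completely reducible.
\end{lemma}
\begin{proof}
The functor is represented by the projective object $\cU(\ma)\otimes P^\ast$, whose endomorphism algebra is opposite to $\cE_P(\ma)$. So it is exact, and every submodule of $Z_P$ is of the form $Z'_P$ for a submodule $Z'\subset Z$. For the last claim, take $Z'\subset Z$ and a complement $Z''_P$ of $Z'_P$. The functor kills $Z'\cap Z''$ and $Z/(Z'+Z'')$, so both vanish.
\end{proof}

Number the factors of $\cU(\mg)\otimes\End(E)^{\otimes n}$ by $0,\dots,n$ and let $\zeta=e^{2\pi i/\ell}$. To the hyperplanes $z_a=\zeta^jz_b$ and $z_a=0$ in $\mC^{n+1}$ we attach the $K$-invariant elements
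\begin{equation}
\label{KZ}
t_{z_a=\zeta^jz_b}=\Omega^j_{ab},\qquad t_{z_a=0}=\frac\ell2\,C_a ,
\end{equation}
where subscripts indicate the factors. This is consistent since $\Omega^j_{ab}=\Omega^{-j}_{ba}$. These are the residues of the cyclotomic KZ connection \cite{En}.

\begin{lemma}
\label{flat}
The elements \eqref{KZ} satisfy the relations of a flat family.
\end{lemma}
\begin{proof}
For the subspace $z_a=z_b=0$ the sum of the residues is $\frac\ell2\Delta(C)_{ab}$, by \eqref{casimir}. It commutes with every $\mk$-invariant element of the factors $a,b$. For $z_a=\zeta^jz_b=\zeta^{j+k}z_c$ the three residues are the images of $\Omega_{ab},\Omega_{bc},\Omega_{ac}$ under $1\otimes\sigma^j\otimes\sigma^{j+k}$, and the relation follows from the invariance of $\Omega$. In the remaining cases there are two residues, in disjoint factors.
\end{proof}

For $H_0=\{z_0=0\}$ we have $t_{H_0}=\frac\ell2C_0$, and the operators \eqref{restricted} are
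\begin{equation}
\label{boundary}
\ell\,\Omega^\mk_{0b}+\frac\ell2\,C_b\qquad\mbox{and}\qquad\Omega^j_{ab},\qquad 1\le a\neq b\le n .
\end{equation}
The finite group $\Gamma\wr S_n$ acts on $E^{\otimes n}$ and commutes with $K$ and $C_0$. By conjugation it permutes the elements \eqref{KZ}, and also the elements \eqref{boundary}. Let $\cA_n(\mg)$ be the algebra generated by this group and \eqref{KZ}. Let $\cA_n(\mk)$ be the subalgebra generated by this group and \eqref{boundary}. Then $\cA_n(\ma)\subset(\cU(\ma)\otimes\End E^{\otimes n})^K$.

These inclusions are not equalities, but they come close enough when auxiliary factors are added. For $m\ge1$ define
\[
\iota=\id^{\otimes m}\otimes\coev:E^{\otimes m}\to E^{\otimes(m+2)},\qquad\pi=\id^{\otimes(m-1)}\otimes\ev\otimes\id:E^{\otimes(m+2)}\to E^{\otimes m},
\]
so that $\pi\iota=\id$. On $E^{\otimes(n+2p)}$ the idempotent $\iota^p\pi^p$ is a product of a permutation and $p$ contractions $e$. It therefore belongs to $\cA_{n+2p}(\mk)$, by Lemma \ref{FFT}(ii).

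\begin{lemma}
\label{generate}
Let $P$ be a projective direct summand of $E^{\otimes n}$, $n\ge1$, and regard $u\in\cE_P(\ma)$ as an element of $\cU(\ma)\otimes\End E^{\otimes n}$. Then $\iota^pu\pi^p\in\cA_{n+2p}(\ma)$ for all large $p$.
\end{lemma}
\begin{proof}
By a diagram we mean a linear combination of composites of elements of the algebras $\cA_m(\ma)$ and of the maps $\id\otimes\ev$ and $\id\otimes\coev$. By Lemma \ref{FFT}(iii), every $K$-morphism between tensor powers of $E$ is a diagram. This applies to $C_b$ for $b\geq1$, so $\Omega^\ma_{0b}$ is a diagram for both choices of $\ma$.

The diagram $\mu=\ev\circ\Omega^\ma_{01}$ is a $K$-morphism $E\otimes E\to\ma$. It is surjective because $E$ is faithful. So the tensor algebra $T(E\otimes E)$ maps onto $\cU(\ma)$. Since $\End P$ is projective, $u$ lifts to a $K$-invariant element of $T(E\otimes E)\otimes\End P$. This lift is a finite sum of $K$-morphisms $E^{\otimes n}\to E^{\otimes2r}\otimes E^{\otimes n}$. Composing each with $r$ copies of $\mu$ recovers $u$. Hence $u$ is a diagram.

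In a composite from $E^{\otimes n}$ to itself, $\ev$ and $\coev$ occur equally often, say $p$ times. We can apply all maps $\coev$ first and all maps $\ev$ last, carrying the extra factors along unchanged in between. After inserting permutations the composite becomes $\pi^pw\iota^p$ with $w\in\cA_{n+2p}(\ma)$. Since $w=\pi(w\otimes\id^{\otimes2})\iota$, we can increase $p$ at will. So $u=\pi^pw\iota^p$ for all large $p$, and $\iota^pu\pi^p=(\iota^p\pi^p)w(\iota^p\pi^p)$.
\end{proof}

\section{Restriction of equivariant modules}
\label{secpur}

\begin{theorem}
\label{purity}
Let $B$ be a simple admissible $K^\circ$-equivariant $\mg$-module. Then the layers of the monodromy filtration of $C$ on $B$ are completely reducible $K^\circ$-equivariant $\mk$-modules.
\end{theorem}
\begin{proof}
We first pass from $K^\circ$ to $K$. The module induced from $B$ restricts to a finite sum of twists of $B$. By averaging over $K/K^\circ$ it is a completely reducible $K$-equivariant module. So $B$ is a $K^\circ$-equivariant summand of a simple admissible $K$-equivariant $\mg$-module. By Clifford's theorem, a simple $K$-equivariant $\mk$-module is completely reducible as a $K^\circ$-equivariant one. It therefore suffices to prove the theorem for $K$, and from now on $B$ is $K$-equivariant.

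Let $Z\subset\gr B$ be a non-zero finitely generated submodule. It has finite length, and we must show that it is completely reducible. For each composition factor choose an indecomposable projective $K$-module whose functor does not kill it. Let $P$ be the sum of the distinct modules so obtained.

The element $-1\in K$ acts on $B$ by a scalar, and by the same scalar on $P$. So the summands of $P$ occur in tensor powers of $E$ whose degrees have the same parity. As $E^{\otimes m}$ is a summand of $E^{\otimes(m+2)}$, the module $P$ is a summand of some $E^{\otimes n}$.

The spaces $B_P$ and $(\gr B)_P=\gr(B_P)$ are finite dimensional. Choose finitely many elements of $\cE_P(\mg)$ and of $\cE_P(\mk)$ which span the images of these algebras in $\End(B_P)$ and $\End(\gr(B_P))$ respectively. Take $p$ so large that Lemma \ref{generate} applies to all of them and to the projection $1_P$. Put
\[
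m=n+2p,\qquad V=(B\otimes E^{\otimes m})^K,\qquad q=\iota^p1_P\pi^p\in\cA_m(\mk).
\]
Then $V$ is a finite dimensional $\cA_m(\mg)$-module, $q$ is an idempotent commuting with $C_0$, and $\pi^p$ identifies $qV$ with $B_P$. By the choice of $p$:
\begin{itemize}
\item[(1)] $q\cA_m(\mg)q$ and $\cE_P(\mg)$ have the same image in $\End(B_P)$;
\item[(2)] $q\cA_m(\mk)q$ and $\cE_P(\mk)$ have the same image in $\End(\gr(B_P))$.
\end{itemize}
By (1) and Lemma \ref{morita}, $qV$ is simple over $q\cA_m(\mg)q$. So $V$ has a composition factor $V'$ with $qV'\cong qV$ as $q\cA_m(\mg)q$-modules.

The module $V'$ is completely reducible under the operators \eqref{KZ}, because it is the sum of the $\Gamma\wr S_m$-translates of one simple submodule. By Lemma \ref{flat} and Theorem \ref{arr}, $\gr V'$ is completely reducible under the operators \eqref{boundary}. Averaging projections over $\Gamma\wr S_m$ shows that it is completely reducible over $\cA_m(\mk)$. Therefore
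\[
q\,\gr V'=\gr(qV')\cong\gr(B_P)
\]
is completely reducible over $q\cA_m(\mk)q$, and by (2) over $\cE_P(\mk)$. The same then holds for its submodule $Z_P$. By Lemma \ref{morita}, $Z$ is completely reducible.
\end{proof}

\section{Quotients of tensor products with simple modules}
\label{secsimple}

Put $\ms=[\mk_{\bar0},\mk_{\bar0}]$ and $U=\cU(\ms)$. The letters $F,F'$ denote finite dimensional modules, which may change from line to line. When they are $\mk$-modules they are assumed to be completely reducible over $\mk_{\bar0}$.

Fix a simple $\ms$-module $S$, and let $\cC$ be the category of subquotients of the modules $F\otimes S$. These are noetherian. Call an $\ms$-module $Z$ negligible if $S$ is not a subquotient of any $F\otimes Z$. The negligible objects form a Serre subcategory $\cN\subset\cC$ which is stable under tensoring with $F$. By adjunction, non-zero submodules and quotients of $F\otimes S$ are not negligible. A non-negligible object of $\cC$ has the same Gelfand--Kirillov dimension as $S$. Additivity of the multiplicity therefore shows that all objects of $\cC/\cN$ have finite length.

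The next lemma is a tool; compare \cite{CCM} for type $A$ and \cite{MMM} for holonomic modules. Its proof is modelled on the Perron--Frobenius arguments used for module categories over fusion categories, see \cite{EO}.

\begin{lemma}
\label{PF}
Suppose $0\neq Z\in\cC$ has no non-zero negligible submodule. Then $Z$ has a simple submodule which is a quotient of some $F\otimes S$.
\end{lemma}
\begin{proof}
Passing to a submodule, we may assume that $Z$ is simple in $\cC/\cN$ and has a generalized central character. Let $\Sigma$ consist of this character and that of $S$. By \cite[Theorem 3.3]{BG} there are finitely many indecomposable projective functors between generalized central characters in $\Sigma$. Their sum $\Theta$ is exact and self-adjoint, and it descends to $\cC/\cN$.

Let $X_i$ be the non-zero modules $\theta S$, with $\theta$ among these indecomposable functors. Then $\Theta X_i\cong\bigoplus_jX_j^{a_{ij}}$ with $a_{ij}\geq0$. Choose $r_i\ge0$, not all zero, and $c$ with $\sum_ir_ia_{ij}=c\,r_j$.

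Let $T_u$ be the simple objects of $\cC/\cN$ with central character in $\Sigma$. They are the composition factors of $\Theta S$, so there are finitely many. Also $S$ occurs in each $\Theta T_u$. Hence the matrix $b_{uv}=[\Theta T_u:T_v]$ is irreducible. The numbers $\rho_v=\sum_ir_i[X_i:T_v]$ form a non-negative left eigenvector of this matrix with eigenvalue $c$, so they are all positive.

For $M\in\cC$ let $M'$ be its largest negligible submodule. As $X_i$ has no non-zero negligible quotient, $\Hom_{\cC/\cN}(X_i,M)=\Hom_\ms(X_i,M/M')$. This is finite dimensional, since by adjunction it embeds into the space of maps from $S$ to a noetherian module. Put
\[
h(M)=\sum_ir_i\dim\Hom_{\cC/\cN}(X_i,M).
\]
Then $h$ is subadditive on short exact sequences and $h(\Theta M)=c\,h(M)$. Therefore
\[
c\,h(T_u)\le\sum_vb_{uv}h(T_v).
\]
Multiplying by $\rho_u$ and summing over $u$ gives the same number on both sides, so equality holds for each $u$. The vector $(h(T_u))$ is non-zero, since each $X_i$ has a simple quotient in $\cC/\cN$. It is thus an eigenvector of an irreducible matrix with non-negative entries, and being non-negative it is positive.

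In particular there is a non-zero morphism $X_i\to Z$. Its image is simple in $\cC/\cN$ and has no non-zero negligible submodule or quotient. So the image is a simple module.
\end{proof}

A simple $\mk$-module $X$ is finitely generated over $\mk_{\bar0}$, so it has a simple $\mk_{\bar0}$-quotient $S$. The centre of $\mk_{\bar0}$ acts on $S$ by scalars, so $S$ is simple over $\ms$. By adjunction $X$ embeds into the module coinduced from $S$, which is $\Lambda(\mk_{\bar1})^\ast\otimes S$ as a $\mk_{\bar0}$-module. In particular the centre of $\mk_{\bar0}$ acts diagonalizably on $X$, with finitely many eigenvalues.

\begin{corollary}
\label{sym}
Let $X$ and $S$ be as above.
\begin{itemize}
\item[(i)] As an $\ms$-module, $X$ is a quotient of some $F\otimes S$.
\item[(ii)] A non-zero $\mk$-subquotient of $F\otimes X$ without non-zero negligible $\ms$-submodules has a simple $\mk$-submodule.
\item[(iii)] If a simple $\mk$-module $Y$ is a quotient of $F\otimes X$, then $X$ is a quotient of some $F'\otimes Y$.
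\end{itemize}
\end{corollary}
\begin{proof}
(i) By Lemma \ref{PF}, $X$ contains a non-zero quotient $S'$ of some $F\otimes S$. As $X$ is noetherian over $\ms$, it equals $\cU_k(\mk)S'$ for some term $\cU_k(\mk)$ of the standard filtration.

(ii) By Lemma \ref{PF} the $\ms$-socle is essential, and it has finite length. Among the non-zero $\mk$-submodules choose one whose intersection with this socle is minimal. The intersection generates a simple $\mk$-module.

(iii) Let $S_1$ be a simple $\mk_{\bar0}$-quotient of $Y$. By adjunction $X\subset F^\ast\otimes Y$, so $X$ is an $\ms$-submodule of some $F\otimes S_1$. Lemma \ref{PF} gives a non-zero $\ms$-morphism $F\otimes S_1\to X$. Hence there is a non-zero linear map $Y\to X$ which is finite under the adjoint action of $\ms$. It generates a finite dimensional $\mk$-module $F'$, and $F'\otimes Y\to X$ is onto.
\end{proof}

For an $\ms$-module $M$, let $d(M)$ be the Gelfand--Kirillov dimension of $U/\Ann_UM$. The associated variety of $U/\Ann_UM$ is unchanged when $M$ is tensored with $F\neq0$. For a Harish-Chandra bimodule, the left and right annihilators have the same associated variety as the bimodule, see \cite{Ja}. For simple $M$ the variety is the closure of one nilpotent orbit $\mO$ \cite{Jo}.

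Consider the Harish-Chandra $U$-bimodules with associated variety in $\overline\mO$, and call one small if its variety does not meet $\mO$. By \cite[Theorem 1.3.1]{Lo} there is an exact tensor functor $D\mapsto D_\dagger$ from these bimodules to finite dimensional bimodules over a finite $W$-algebra, equivariant for a reductive group $Q$. It kills exactly the small bimodules. Moreover every $Q$-stable sub-bimodule of $D_\dagger$ is $D'_\dagger$ for some $D'\subset D$. The following theorem adapts \cite[Corollary 1.3.2]{Lo} to modules.

\begin{theorem}
\label{semiprime}
Let $X$ be a simple $\mk$-module and $M$ a quotient of $F\otimes X$. Suppose that $d(M')=d(X)$ for every non-zero submodule $M'\subset M$, and that the annihilator of $M$ in $\cU(\mk)$ is semiprime. Then $M$ is completely reducible.
\end{theorem}
\begin{proof}
Suppose not. Then there is a surjection $p:M\to Y$ onto a simple module which kills the socle of $M$. By Corollary \ref{sym}(iii), $M$ is a quotient of some $F\otimes Y$, and $d(Y)=d(X)$. Let $S$ be a simple $\mk_{\bar0}$-quotient of $Y$ and $\mO$ its orbit, so that $\dim\mO=d(X)$. Writing $\cL$ for the spaces of $\operatorname{ad}\ms$-finite linear maps, put
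\[
R=\cU(\mk)/\Ann M,\qquad A=\cL(Y,Y),\qquad D=\cL(Y,M).
\]

These are Harish-Chandra $U$-bimodules with variety in $\overline\mO$. For $R$ this holds because the centre of $\mk_{\bar0}$ generates a finite dimensional subalgebra of $R$. For $A$ and $D$ it follows from (F). Indeed, by Corollary \ref{sym}(i) the space $\Hom_\ms(F\otimes Y,M)$ embeds into some $\Hom_\ms(S,F'\otimes M)$, which is finite dimensional, and likewise with $Y$ for $M$.

None of $R$, $A$, $D$ has a non-zero small $\cU(\mk)$-sub-bimodule. For such a sub-bimodule has the same left annihilator as a non-zero submodule of $M$ or $Y$.

Now $R_\dagger$ and $A_\dagger$ are finite dimensional algebras on which $Q\times\mZ_2$ acts. Their radicals are stable under this group, so they are the images under $\dagger$ of ideals of $R$ and $A$. Some power of these ideals is small, hence zero. Both algebras are semiprime, $A$ because it acts faithfully on the simple module $Y$. So $R_\dagger$ and $A_\dagger$ are semisimple.

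Since $Q\times\mZ_2$ is reductive, $A_\dagger$ and $D_\dagger$ are completely reducible as equivariant $(R_\dagger,A_\dagger)$-bimodules. Every equivariant sub-bimodule of these comes from a $U$-sub-bimodule of $A$ or $D$. We may replace the latter by the graded $(R,A)$-bimodule it generates. Thus $A$ and $D$ are completely reducible in the category of $(R,A)$-bimodules modulo small ones.

Composition with $p$ gives a morphism $p_\ast:D\to A$. It is non-zero because $M$ is a quotient of $F\otimes Y$. By complete reducibility there are an $(R,A)$-sub-bimodule $A'\subset A$ with $A/A'$ small, and a bimodule morphism $\phi:A'\to D$ with $p_\ast\phi\ne0$.

Let $J\subset\cU(\mk)$ be the left annihilator of $A/A'$. Since $A/A'$ is small, $J$ annihilates no non-zero submodule of $M$ or $Y$. In particular $JY=Y$. Consider
\[
J\otimes_{\cU(\mk)}Y\to M,\qquad j\otimes y\mapsto\phi(j\cdot1)(y).
\]
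The kernel of the multiplication $J\otimes_{\cU(\mk)}Y\to Y$ is annihilated by $J$, so its image in $M$ is zero. We obtain a morphism $\psi:Y\to M$ with $\psi(jy)=\phi(j\cdot1)(y)$.

If $p\psi=0$, then $p_\ast\phi$ vanishes on $JA\supset JA'$. In that case $J$ annihilates $p_\ast\phi(A')Y=Y$, which is false. So $\psi(Y)$ is a simple submodule of $M$ not killed by $p$. This contradicts the choice of $p$.
\end{proof}

\section{Complete reducibility}
\label{seccrit}

\begin{theorem}
\label{main}
Let $(\mg,\mk)$ be a cyclic pair and $L$ a $\mk$-admissible simple $\mg$-module. Then $L$ is completely reducible as a $\mk$-module if and only if the Casimir operator $C$ of $\mk$ is diagonalizable on $L$.
\end{theorem}
\begin{proof}
The condition is necessary, because $C$ acts by a scalar on every simple $\mk$-module. Assume that $C$ is diagonalizable. Let $X\subset L$ be a simple $\mk$-submodule and $S$ a simple $\mk_{\bar0}$-quotient of $X$.

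If $M\subset L$ is any non-zero $\mk$-submodule, then $L=\bigcup_k\cU_k(\mg)M$, and $\cU_k(\mg)M$ is a quotient of $\cU_k(\mg)\otimes M$. So $X$ is a subquotient of some $F\otimes M$. Hence $M$ is not negligible, and $d(M)\ge d(X)$.

Next we show that $\Hom_\mk(Z,L)$ is finite dimensional for every $\mk$-subquotient $Z$ of a module $F\otimes X$. The largest negligible $\ms$-submodule $Z'$ of $Z$ is a $\mk$-submodule, and every morphism to $L$ kills it. If $Z/Z'\neq0$, it has a simple submodule $Y$ by Corollary \ref{sym}(ii), and
\[
\dim\Hom_\mk(Z,L)\le\dim\Hom_\mk(Y,L)+\dim\Hom_\mk((Z/Z')/Y,L).
\]
The first term on the right is finite by assumption. The claim follows by induction on the length of $Z$ in $\cC/\cN$.

Let $\widetilde B$ be the largest subspace of $\Hom_\mC(X,L)$ on which the adjoint action of $\mk$ integrates to $K^\circ$. It is a $K^\circ$-equivariant $\mg$-module and contains the inclusion of $X$. For a finite dimensional $\mk_{\bar0}$-module $F$ we have
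\[
\Hom_{\mk_{\bar0}}(F\otimes X,L)=\Hom_\mk\big((\cU(\mk)\otimes_{\cU(\mk_{\bar0})}F)\otimes X,L\big),
\]
so $\widetilde B$ is admissible by the previous paragraph.

We claim that $\widetilde B$ has a simple submodule. Let $\chi$ be a generalized eigenvalue of the centre of $\cU(\mk_{\bar0})$ on $X$. Write $\widetilde B^\chi$ for the corresponding generalized eigenspace of the left action. By (F) it is a $\mk_{\bar0}$-bimodule of finite length. Every non-zero submodule $B'\subset\widetilde B$ satisfies $B'X=L$, since $L$ is simple, and therefore $B'\cap\widetilde B^\chi\neq0$. Choose $B'$ for which this intersection is minimal. Then the intersection generates a simple submodule $B$.

Since $C$ is diagonalizable on $L$, it is diagonalizable on $B$, so $\gr B=B$. By Theorem \ref{purity}, $B$ is a direct sum of simple $\cU(\mk)$-bimodules $B_i$. Hence
\[
L=BX=\sum_iB_iX .
\]
Each $B_i$ is generated as a left module by a finite dimensional $K^\circ$-module $F_i$, so $B_iX$ is a quotient of $F_i\otimes X$. Its non-zero submodules $M$ satisfy $d(M)=d(X)$. Its annihilator is the left annihilator of the simple bimodule $B_i$, which is prime. By Theorem \ref{semiprime} each $B_iX$ is completely reducible, and so is $L$.
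\end{proof}

\section{Branching laws and tensor products}
\label{secappl}

We begin with real groups. Let $G$ be a connected real semisimple Lie group with finite centre. Let $G'$ be the identity component of the fixed group of an involution which commutes with a Cartan involution. Denote the complexified Lie algebras by $\mg\supset\mk$.

\begin{corollary}
\label{real}
Let $L$ be an irreducible Harish-Chandra module of $G$ on which the maximal compact subgroup of $G'$ acts with finite multiplicities. Then $L$ is a direct sum of irreducible Harish-Chandra modules of $G'$ if and only if the Casimir operator of $\mk$ is diagonalizable on $L$.
\end{corollary}
\begin{proof}
A finitely generated $\mk$-submodule of $L$ is a Harish-Chandra module of $G'$, so it has finite length. A morphism from a simple $\mk$-module to $L$ is determined by its restriction to one isotypic component for the compact subgroup. So $L$ is $\mk$-admissible.
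\end{proof}

In the next two situations admissibility is automatic.

\begin{corollary}
\label{even}
A simple module over $\gl(m|n)$ or $\osp(m|2n)$ is completely reducible over the even subalgebra if and only if the Casimir operator of the even subalgebra, for the supertrace form, is diagonalizable on it.
\end{corollary}

\begin{corollary}
\label{tensor}
Let $\mg'$ be a semisimple Lie algebra, $\gl(m|n)$ or $\osp(m|2n)$. Let $L$ be any simple $\mg'$-module and $F$ a finite dimensional simple one. Then $F\otimes L$ is completely reducible if and only if the Casimir operator is diagonalizable on it. For given $F$, this depends only on the annihilator of $L$.
\end{corollary}
\begin{proof}[Proof of Corollaries \ref{even} and \ref{tensor}]
In the first case let $\sigma$ be the parity automorphism. In the second take $\mg=\mg'\oplus\mg'$ with the flip, and the outer tensor product of $F$ and $L$, which is simple. In both cases the restriction to $\mk$ is noetherian and embeds, over $\ms$, into the tensor product of a finite dimensional module and a simple module. So it has a simple $\mk$-submodule, by Lemma \ref{PF} and Corollary \ref{sym}(ii), and it has finite multiplicities. Theorem \ref{main} applies.

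As $F\otimes L$ is finitely generated, $C$ is diagonalizable on it if and only if a square-free polynomial in $C$ vanishes there. This is an identity in $\End(F)\otimes\cU(\mg')/\Ann L$.
\end{proof}

In particular, the results of \cite[Theorems 8--11]{Co} on whether a tensor product with a spinor module is completely reducible extend to all simple modules with the same annihilator. These need not be weight modules.

When $L$ has a highest weight, Theorem \ref{purity} also describes restrictions which are not completely reducible.

\begin{corollary}
\label{loewy}
Let $L$ be a simple $\mg$-module in one of the following situations.
\begin{itemize}
\item[(i)] The pair is as in (a) or $\mk=\mg_{\bar0}$, and $L$ has a highest weight with respect to $\sigma$-stable Cartan and Borel subalgebras.
\item[(ii)] The pair is any cyclic pair, $L$ is finite dimensional and the action of $\mk$ integrates to $K^\circ$.
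\end{itemize}
Then $\gr L$ is completely reducible over $\mk$. A non-zero $\mk$-summand of $L$ of finite length has Loewy length $2d+1$, where $d+1$ is the size of the largest Jordan block of $C$ on it.
\end{corollary}
\begin{proof}
In case (ii), apply Theorem \ref{purity} to $B=L$.

In case (i), $L$ is a direct sum of modules in the category $\mathcal O$ of the reductive algebra $\mk$, with finite dimensional weight spaces. Its weights lie in one coset of the character lattice of a maximal torus of $K^\circ$. Choose a dominant regular weight $\lambda$ in that coset, with Verma module $M(\lambda)$ over $\mk$. By \cite[Theorem 5.9]{BG}, taking $\operatorname{ad}\mk$-finite maps from $M(\lambda)$ is an equivalence from the corresponding part of $\mathcal O$ onto a category of bimodules which is closed under subquotients. It commutes with $C$. The image $B$ of $L$ is an admissible $K^\circ$-equivariant $\mg$-module. It is simple, because a submodule $B'$ corresponds to the $\mg$-submodule $B'M(\lambda)$ of $L$. So Theorem \ref{purity} applies again.

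The monodromy filtration now bounds the Loewy length by $2d+1$. Simple highest weight modules have no self-extensions among weight modules. So the nilpotent part $N$ of $C$ vanishes on subquotients of Loewy length two. It therefore maps the $j$-th term of the radical filtration into the $(j+2)$-th, and $N^d\neq0$ gives the opposite inequality.
\end{proof}

\begin{remark}
For arbitrary simple modules, the layers of $L$ itself need not be completely reducible. Otherwise every $F\otimes L$ would have finite length, contrary to \cite[Theorem 4.1]{St}. This is why Theorem \ref{purity} is stated for bimodules.
\end{remark}

\section{Conclusion}
\label{concl}

The main results are the criterion for complete reducibility in Theorem \ref{main} and the description of the monodromy filtration on simple bimodules in Theorem \ref{purity}. They reduce the complete reducibility of admissible branching laws for cyclic pairs to the Jordan form of a single operator. This covers Harish-Chandra modules in Corollary \ref{real} and arbitrary simple modules in Corollaries \ref{even} and \ref{tensor}.

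Three restrictions remain. Finite multiplicities are needed for the KZ connection to have finite rank, and we do not know whether the criterion holds without them. The automorphism $\sigma$ is needed for flatness, so the case of a general reductive subalgebra is open. Finally, the exceptional Lie superalgebras are not covered. For them the only missing ingredient is a module $E$ with the properties in Lemma \ref{FFT}.

\begin{thebibliography}{99}

\bibitem{BB} A. Beilinson, J. Bernstein, A proof of Jantzen conjectures, Adv. Soviet Math. 16, Part 1 (1993), 1--50.

\bibitem{BF} P. Belkale, N. Fakhruddin, Weights of KZ motives and quantum groups, arXiv:2610.26774.

\bibitem{BR} A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem{BG} J.N. Bernstein, S.I. Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. 41 (1980), 245--285.

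\bibitem{BK} G. B\"ockle, C. Khare, Mod $\ell$ representations of arithmetic fundamental groups II: a conjecture of A.J. de Jong, Compositio Math. 142 (2006), 271--294.

\bibitem{CCM} C.-W. Chen, K. Coulembier, V. Mazorchuk, Translated simple modules for Lie algebras and simple supermodules for Lie superalgebras, Math. Z. 297 (2021), 255--281.

\bibitem{Co} K. Coulembier, On a class of tensor product representations for the orthosymplectic superalgebra, J. Pure Appl. Algebra 217 (2013), 819--837, arXiv:1205.0119.

\bibitem{DLZ} P. Deligne, G.I. Lehrer, R.B. Zhang, The first fundamental theorem of invariant theory for the orthosymplectic super group, Adv. Math. 327 (2018), 4--24.

\bibitem{Dr} V. Drinfeld, On a conjecture of Kashiwara, Math. Res. Lett. 8 (2001), 713--728.

\bibitem{EW} B. Elias, G. Williamson, Relative hard Lefschetz for Soergel bimodules, J. Eur. Math. Soc. 23 (2021), 2549--2581.

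\bibitem{En} B. Enriquez, Quasi-reflection algebras and cyclotomic associators, Selecta Math. 13 (2007), 391--463.

\bibitem{EO} P. Etingof, V. Ostrik, On the Frobenius functor for symmetric tensor categories in positive characteristic, J. Reine Angew. Math. 773 (2021), 165--198.

\bibitem{Ga} D. Gaitsgory, On de Jong's conjecture, Israel J. Math. 157 (2007), 155--191.

\bibitem{Ja} J.C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, Berlin, 1983.

\bibitem{Jo} A. Joseph, On the associated variety of a primitive ideal, J. Algebra 93 (1985), 509--523.

\bibitem{KN} G. Kempf, L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Ki} M. Kitagawa, \emph{Algebraic structure on the space of intertwining operators}, Ph.D. thesis, University of Tokyo, 2016.

\bibitem{Ko1} T. Kobayashi, Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups III, Invent. Math. 131 (1998), 229--256.

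\bibitem{Ko2} T. Kobayashi, Restrictions of generalized Verma modules to symmetric pairs, Transform. Groups 17 (2012), 523--546.

\bibitem{Koh} T. Kohno, On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces, Nagoya Math. J. 92 (1983), 21--37.

\bibitem{LZ} G.I. Lehrer, R.B. Zhang, The first fundamental theorem of invariant theory for the orthosymplectic supergroup, Comm. Math. Phys. 349 (2017), 661--702.

\bibitem{Lo} I. Losev, Finite-dimensional representations of $W$-algebras, Duke Math. J. 159 (2011), 99--143.

\bibitem{MMM} M. Mackaay, V. Mazorchuk, V. Miemietz, Applying projective functors to arbitrary holonomic simple modules, arXiv:2311.04191.

\bibitem{Mo} T. Mochizuki, Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules, Mem. Amer. Math. Soc. 185 (2007), no. 869--870.

\bibitem{Mu} A.I. Mudrov, Contravariant form on tensor product of highest weight modules, SIGMA 15 (2019), 026.

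\bibitem{Sch} A. Schrijver, Tensor subalgebras and first fundamental theorems in invariant theory, J. Algebra 319 (2008), 1305--1319.

\bibitem{Se} A.N. Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$, Mat. Sb. 123 (1984), 422--430.

\bibitem{St} J.T. Stafford, Non-holonomic modules over Weyl algebras and enveloping algebras, Invent. Math. 79 (1985), 619--638.

\end{thebibliography}
\end{document}
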